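\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\e}{\mathbf{e}}

\title{On the local homotopy types of $\Sp(n)$ gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G_{k,n}$ be the gauge group of the principal $\Sp(n)$-bundle over $S^4$ classified by $k\in\Z$, and let $d_n$ be the order of the Samelson product of a generator of $\pi_3(\Sp(n))$ with the identity map. We prove that $(k,d_n)$ classifies the $p$-local homotopy types of $\G_{k,n}$ for all $n$ and $p$, and that $d_n=2^{e_n}\cdot4n(2n+1)$ for integers $e_n\ge0$ tending to infinity. Hence the invariant $(k,4n(2n+1))$ of Kishimoto and Kono is complete at every odd prime, and is incomplete at $2$ for all large $n$. We also show that for large $n$ the local homotopy types do not determine the homotopy type.
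\end{abstract}

\maketitle

\section{Introduction}

The automorphisms of a principal $G$-bundle $P\to X$ over the identity of $X$ form a topological group $\G(P)$, the gauge group of $P$. Non-isomorphic bundles can have homotopy equivalent gauge groups, and the problem is to decide when this happens.

Suppose that $G$ is a compact simply connected simple Lie group and $X=S^4$. Fix a generator $\epsilon$ of $\pi_3(G)\cong\Z$, and write $\G_k(G)$ for the gauge group of the bundle clutched by $k\epsilon$. Since the work of Kono \cite{K} on $\SU(2)$, the homotopy types of $\G_k(G)$ have been studied through the order $d(G)$ of the Samelson product $\langle\epsilon,1_G\rangle$. Theriault \cite{T1} showed that $\G_k(G)$ and $\G_l(G)$ are equivalent at every prime if $(k,d(G))=(l,d(G))$. The converse is known for several groups of low rank \cite{K,HK,T1}, most recently for $\mathrm{G}_2$ by Kameko \cite{Ka}, and at primes that are large compared with the rank \cite{KKT}.

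This paper is concerned with $\G_{k,n}=\G_k(\Sp(n))$ and $d_n=d(\Sp(n))$. Let $\nu_p(a)$ be the largest power of $p$ dividing $a$. Refining a result of Sutherland \cite{S}, Kishimoto and Kono \cite{KK} proved that $\G_{k,n}\simeq\G_{l,n}$ implies $(k,4n(2n+1))=(l,4n(2n+1))$. They also proved that the restriction of $\langle\epsilon,1_{\Sp(n)}\rangle$ to the quasi-projective space has order $4n(2n+1)$, so that
\begin{equation}\label{lower}
4n(2n+1)\mid d_n.
\end{equation}
They classified the $p$-local homotopy types for $(p-1)^2+1\ge2n$, and left open whether $d_n=4n(2n+1)$. Equality holds for $n=1,2$ \cite{K,T1}, and away from $2$ for $n=3$ by Cutler \cite{Cu}.

Our first result gives a complete local invariant, with no condition on the group or the prime.

\begin{theorem}\label{main1}
For every $G$ as above and every prime $p$, the gauge groups $\G_k(G)$ and $\G_l(G)$ are $p$-locally homotopy equivalent if and only if $\nu_p((k,d(G)))=\nu_p((l,d(G)))$. In particular, $\G_{k,n}\simeq\G_{l,n}$ implies $(k,d_n)=(l,d_n)$.
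\end{theorem}

The second result answers the question on $d_n$.

\begin{theorem}\label{main2}
There are integers $e_n\ge0$ such that
\[
d_n=2^{e_n}\cdot4n(2n+1)\qquad\text{and}\qquad\lim_{n\to\infty}e_n=\infty.
\]
\end{theorem}

Thus the restriction on the rank in \cite{KK} can be removed at odd primes, while at $2$ the invariant of \cite{KK} can be refined by an arbitrarily large factor.

\begin{corollary}\label{odd}
For all $n$ and all odd primes $p$, $\G_{k,n}$ and $\G_{l,n}$ are $p$-locally homotopy equivalent if and only if $\nu_p((k,4n(2n+1)))=\nu_p((l,4n(2n+1)))$.
\end{corollary}

\begin{corollary}\label{two}
Given $r\ge0$, the following holds for all sufficiently large $n$: if $\G_{k,n}\simeq\G_{l,n}$, then
\[
(k,2^r\cdot4n(2n+1))=(l,2^r\cdot4n(2n+1)).
\]
Moreover, for all sufficiently large $n$, $\G_{4n(2n+1),n}$ is not $2$-locally homotopy equivalent to $\G_{0,n}$.
\end{corollary}

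\begin{remark}
The odd primary part of Theorem \ref{main2} uses an unstable Bott map $\Sigma^2\U(N)\to\U(N+1)$. Such a map was first constructed by Lundell \cite{Lu}, and Theriault \cite{T2} used Toda's related map of projective spaces to study $\SU(n)$ gauge groups of bounded rank. The $2$-primary part amounts to showing that $\Sp(n)$ has no such map, even up to a bounded power of $2$. The obstruction comes from the Segal conjecture for generalized quaternion groups. We do not determine $e_n$ for $n\ge3$, and the proof gives no rate of growth.
\end{remark}

For $\SU(2)$ and $\SU(3)$ the local classification is also the integral one \cite{K,HK}. This fails for $\Sp(n)$.

\begin{theorem}\label{main3}
Given $s\ge3$, the following holds for all sufficiently large $n$. Let $k=2^su\cdot4n(2n+1)$ and $l=2^sv\cdot4n(2n+1)$ with $u,v$ odd. Then $\G_{k,n}$ and $\G_{l,n}$ are $p$-locally homotopy equivalent for every prime $p$, but they are not homotopy equivalent unless $u\equiv\pm v\bmod 2^s$.
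\end{theorem}

As in \cite{KK}, the odd primary classification passes to spinor groups.

\begin{corollary}\label{spin}
Let $n\ge3$. Suppose that $G=\Spin(2n+1)$ and $p\ge3$, or that $G=\Spin(2n+2)$ and $p\ge5$. Then $\G_k(G)$ and $\G_l(G)$ are $p$-locally homotopy equivalent if and only if $\nu_p((k,n(2n+1)))=\nu_p((l,n(2n+1)))$.
\end{corollary}

\section{Local homotopy types of gauge groups}

By \cite{G}, $B\G_k(G)$ is a component of $\mathrm{map}(S^4,BG)$. Evaluation gives a homotopy fibration sequence
\begin{equation}\label{fibration}
\Omega^4G\to\G_k(G)\to G\xrightarrow{\partial_k}\Omega^3_0G\to B\G_k(G)\to BG.
\end{equation}
By Lang \cite{La}, $\partial_k$ is adjoint to $\langle k\epsilon,1_G\rangle$. Hence $\partial_k\simeq k\circ\partial_1$, where $k$ is the power map. The order $d(G)$ is finite, since $[S^3\wedge G,G]$ is finitely generated and $G$ is rationally homotopy commutative. The group $\pi_0(\G_k(G))\cong\pi_4(G)$ is independent of $k$, and localization will always refer to the identity component.

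Fix a prime $p$ and put $[Y,Z]_{(p)}=[Y,Z_{(p)}]$. Orders of homotopy sets are the usual means of distinguishing gauge groups \cite{S,HK,KK}. We let the test complex depend on $k$, so that no computation is needed.

\begin{lemma}\label{test}
If $\partial_k$ is $p$-locally essential, then there are a connected finite complex $Y$ with $\widetilde H_*(Y;\Q)=0$ and a map $g\colon Y\to G$ such that $\partial_k\circ g$ has order $p$ in $[Y,\Omega^3_0G]_{(p)}$.
\end{lemma}

\begin{proof}
Take a CW model of $G$ whose $2$-skeleton is a point. Let $i\colon X\to G$ be the smallest skeleton on which $\partial_k$ is $p$-locally essential, and let $X'$ be the preceding skeleton. Then $v=\langle k\epsilon,i\rangle$ has order $p^s$ with $s\ge1$, and it factors through $S^3\wedge(X/X')$.

In the group $[S^3\times X,G]_{(p)}$, which contains $[S^3\wedge X,G]_{(p)}$, the element $v$ is the commutator $[k\epsilon,i]$. The commutator $[i,v]$ factors through the threefold suspension of the reduced diagonal $X\to X\wedge(X/X')$, which is null by connectivity. So $i$ commutes with $v$, and $[k\epsilon,i^j]=v^j$ for all $j$. Hence $\partial_k\circ g_0$ has order $p$ for $g_0=i^{p^{s-1}}$.

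Let $Z$ be the $p$-completion of $\Omega^3_0G$. As $X$ is finite, $\partial_k\circ g_0$ is essential as a map to $Z$. Let $X_\tau$ be the homotopy fiber of the rationalization $X\to X_\Q$. It is simply connected with torsion homotopy groups. The map $X_\tau\to X$ is a mod $p$ homology isomorphism, because its fiber $\Omega X_\Q$ is mod $p$ acyclic. So the composite $X_\tau\to X\to Z$ is essential. There are no essential phantom maps into $Z$ \cite{Su}, so this composite is essential on a finite subcomplex $Y_0$ of $X_\tau$, which we may take simply connected.

By the rational Hurewicz theorem, the lowest nonzero reduced rational homology group of $Y_0$ has a basis represented by maps from spheres. After taking multiples, these maps are null in $X_\tau$. Attaching cells along them kills that group and changes no other rational homology group. Repeating this, we extend $Y_0\to X_\tau$ over a rationally acyclic finite complex $Y$. The composite $Y\to X_\tau\to X\xrightarrow{g_0}G$ is the required map.
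\end{proof}

\begin{proposition}\label{count}
If $0\le a<b$ and $p^b\mid d(G)$, then there is a connected rationally acyclic finite complex $Y$ such that
\[
\#[Y,\G_{p^a}(G)]_{(p)}<\#[Y,\G_{p^b}(G)]_{(p)}<\infty.
\]
\end{proposition}

\begin{proof}
Take $Y$ and $g$ from Lemma \ref{test} for $k=p^a$. For any $m$, put
\begin{align*}
A_m&=\{f\in[Y,G]_{(p)}\mid\partial_m\circ f=0\},\\
B_m&=\mathrm{Coker}\bigl((\Omega\partial_m)_*\colon[Y,\Omega G]_{(p)}\to[Y,\Omega^4G]_{(p)}\bigr).
\end{align*}
These are finite since $Y$ is rationally acyclic, and \eqref{fibration} gives an exact sequence of groups
\[
1\to B_m\to[Y,\G_m(G)]_{(p)}\to A_m\to1.
\]
Since $\partial_{p^b}\simeq p^{b-a}\circ\partial_{p^a}$, we have $A_{p^a}\subset A_{p^b}$, and $B_{p^a}$ is a quotient of $B_{p^b}$. The inclusion is strict because $g\in A_{p^b}\setminus A_{p^a}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
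Put $p^a=\nu_p((k,d(G)))$. Then $\partial_k\simeq u\circ\partial_{p^a}$ at $p$ for an integer $u$ prime to $p$. The $u$-th power map is a $p$-local equivalence, so $\G_k(G)\simeq_{(p)}\G_{p^a}(G)$. This is the argument of \cite[Lemma 3.1]{T1}, and it proves the ``if'' part. The ``only if'' part now follows from Proposition \ref{count}.
\end{proof}

\begin{proof}[Proofs of Corollaries \ref{odd} and \ref{two}]
Combine Theorems \ref{main1} and \ref{main2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{spin}]
For odd $p$ we have $B\Spin(2n+1)\simeq_{(p)}B\Sp(n)$ by \cite{F}, so the first case follows from Corollary \ref{odd}. For $p\ge5$ there is a splitting
\[
\G_k(\Spin(2n+2))\simeq_{(p)}\G_k(\Spin(2n+1))\times S^{2n+1}\times\Omega^4S^{2n+1}
\]
by \cite{KK2}; see also \cite[Section 2]{KK}. The last two factors multiply the cardinalities in Proposition \ref{count} by the same positive integer. So the second case follows from the first.
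\end{proof}

\section{Unstable Bott maps}

Let $\F$ be $\C$ or $\HH$, let $\delta=\dim_\R\F$, and let $G_n$ be $\U(n)$ or $\Sp(n)$ accordingly. Define $\pi\colon G_n\to S^{\delta n-1}$ by $\pi(g)=g\e_n$, where $\e_1,\ldots,\e_n$ is the standard basis. Let $\epsilon\colon S^{\delta-1}=G_1\to G_n$ be the inclusion in the last coordinate. The bundle $G_n\to G_{n+1}\to S^{\delta(n+1)-1}$ gives an exact sequence
\[
[\Sigma^\delta G_n,G_{n+1}]\xrightarrow{\pi_*}[\Sigma^\delta G_n,S^{\delta(n+1)-1}]\xrightarrow{\Delta}[\Sigma^{\delta-1}G_n,G_n].
\]
The next lemma goes back to Bott \cite{B}.

\begin{lemma}\label{bott}
For $n\ge2$ we have $\Delta(\Sigma^\delta\pi)=\pm\langle\epsilon,1_{G_n}\rangle$. Hence $k\langle\epsilon,1_{G_n}\rangle=0$ if and only if $k\Sigma^\delta\pi$ lifts to $G_{n+1}$.
\end{lemma}

\begin{proof}
For a unit vector $v$ and $w\in S^{\delta-1}$, let $R(v,w)=1+v(w-1)v^*$. For $v\in S^{\delta n-1}$ and $0\le t\le\pi/2$, put $v(t)=v\cos t+\e_{n+1}\sin t$ and
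\[
\chi_t(w,v)=R(\e_n(t),w)R(v(t),w)^{-1}\in G_{n+1}.
\]
Since $g\epsilon(w)g^{-1}=R(g\e_n,w)$, we have $\langle\epsilon,1_{G_n}\rangle=\chi_0\circ\Sigma^{\delta-1}\pi$. The family $\chi_t$ is a null homotopy in $G_{n+1}$ of $\chi_0\colon S^{\delta-1}\wedge S^{\delta n-1}\to G_n$. So it suffices to show that $(t,w,v)\mapsto\chi_t(w,v)\e_{n+1}$ has degree $\pm1$.

As $R(\e_n(t),w)$ always fixes $\e_1$, the preimage of $\e_1$ is given by the equation
\[
\e_{n+1}\bigl(1+(\bar w-1)\sin^2t\bigr)+v(\bar w-1)\sin t\cos t=\e_1.
\]
The only solution is $(t,w,v)=(\pi/4,-1,-\e_1)$, and it is a regular point.
\end{proof}

The following is a form of the splittings of Harris \cite{Ha}.

\begin{lemma}\label{harris}
At an odd prime $p$, the inclusion $\Sp(n)\to\U(2n+1)$ has a left homotopy inverse.
\end{lemma}

\begin{proof}
We may replace $\U(2n+1)$ by its retract $\SU(2n+1)$. The self-map $g\mapsto g\bar g$ multiplies the primitive generator $x_{2i-1}$ of cohomology by $2$ for $i$ even and by $0$ for $i$ odd. Let $T$ be its mapping telescope. The generators with $i$ even restrict to the generators of $H^*(\Sp(n))$. So $\Sp(n)\to\SU(2n+1)\to T$ is an isomorphism in $\Z_{(p)}$-homology, and hence a $p$-local equivalence.
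\end{proof}

\begin{proposition}\label{oddorder}
The odd part of $d_n$ divides $n(2n+1)$.
\end{proposition}

\begin{proof}
As $d_1=12$, assume $n\ge2$. In $\U(N)$ the loop $N\epsilon$ is homotopic to the central circle, so $N\langle\epsilon,1_{\U(N)}\rangle=0$. Lemma \ref{bott} therefore gives a map $b_N\colon\Sigma^2\U(N)\to\U(N+1)$ with $\pi\circ b_N\simeq N\Sigma^2\pi$. Consequently
\[
\Sigma^4\Sp(n)\to\Sigma^4\U(2n)\xrightarrow{\Sigma^2b_{2n}}\Sigma^2\U(2n+1)\xrightarrow{b_{2n+1}}\U(2n+2)
\]
is a lift of $2n(2n+1)\Sigma^4\pi\colon\Sigma^4\Sp(n)\to S^{4n+3}$. The bundle $\Sp(n+1)\to S^{4n+3}$ maps to the bundle $\U(2n+2)\to S^{4n+3}$ over the identity. By naturality of $\Delta$ and Lemma \ref{bott}, $2n(2n+1)\langle\epsilon,1_{\Sp(n)}\rangle$ becomes null in $\U(2n+1)$. Now apply Lemma \ref{harris}.
\end{proof}

For the prime $2$ we need to describe maps $\Sigma^4\Sp(m)\to\Sp(N)$ in $K$-theory. Let $\beta$ be the Bott class, and let $\ch_i$ be the component of the Chern character in degree $2i$. For $f\colon Y\to\Sp(N)$, let $[f]\in\widetilde K(\Sigma Y)$ be the class of the complex bundle clutched by $f$. Its top Chern class is the suspension of $(\pi f)^*\iota$, where $\iota$ generates $H^{4N-1}(S^{4N-1})$. So by the Newton formula
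\begin{equation}\label{degree}
\Sigma(\pi f)^*\iota=\pm(2N-1)!\,\ch_{2N}[f]
\end{equation}
rationally, with a sign depending only on $N$.

Let $X$ be a finite complex, and let $W\subset X\times\HH^m$ be a complex subbundle which is isotropic, that is, orthogonal to $Wj$. Define $g_W\colon\Sigma X_+\to\Sp(m)$ by letting $w\in S^1$ act as $w$ on $W$, as $\bar w$ on $Wj$, and trivially on the orthogonal complement. Then $[g_W]=\beta(W-\overline W)$. For example, the tautological line bundle $L$ over $\C P^{2m-1}$ is isotropic.

\begin{lemma}\label{coeff}
For any map $z\colon\Sigma^4\Sp(m)\to\Sp(N)$ there are integers $c_q$ $(q\in\Z)$, almost all zero, such that for all $X$ and $W$,
\[
[z\circ\Sigma^4g_W]=\beta^3\sum_qc_q\psi^q(W).
\]
\end{lemma}

\begin{proof}
Write $[z]=\beta^2h$ with $h\in K^{-1}(\Sp(m))$. By Hodgkin \cite{Ho}, $K^*(\Sp(m))$ is the exterior algebra on the classes of the representations $\Lambda^i\C^{2m}$, $1\le i\le m$. Products vanish on $\Sigma X_+$, so we may assume that $h$ is one of these classes. Then $g_W^*h$ is the reduced part of $\lambda^i(2m+\beta(W-\overline W))$. For a line bundle $\ell$ we have $\lambda_t(\beta\ell)=1+\beta t\ell/(1+t\ell)$ over $S^2\times X$. The splitting principle gives $\lambda^q(\beta W)=(-1)^{q-1}\beta\psi^q(W)$ for $q\ge1$. Since $\overline W=\psi^{-1}(W)$ and $\beta^2=0$ in $K(S^2)$, the lemma follows.
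\end{proof}

Fix such integers and put $D_j(z)=\sum_qc_qq^{2j-1}$. If $x=c_1(L)$, then, suppressing suspensions,
\begin{equation}\label{ch}
\ch_{2j}[g_L]=\frac{2x^{2j-1}}{(2j-1)!},\qquad
\ch_{2j+2}[z\circ\Sigma^4g_L]=\frac{D_j(z)x^{2j-1}}{(2j-1)!}\qquad(1\le j\le m).
\end{equation}

\section{Equivariant stable cohomotopy}

Let $\Gamma$ be a finite $2$-group. We refer to \cite{LMS} for equivariant stable homotopy theory. For a virtual real $\Gamma$-bundle $E$ over a finite $\Gamma$-complex $X$, let $\omega^E_\Gamma(X)$ be the group of stable $\Gamma$-maps from the Thom spectrum $X^{-E}$ to $S^0$. We omit $\Gamma$ when it is trivial. The following standard structures will be used.

\begin{enumerate}
\item A $\Gamma$-bundle $E$ has an Euler class $a(E)\in\omega^E_\Gamma(X)$, given by the zero section. The sphere bundle $S(E)$ gives an exact sequence
\[
\omega_\Gamma^{E'-E}(X)\xrightarrow{a(E)}\omega_\Gamma^{E'}(X)\to\omega_\Gamma^{E'}(S(E)).
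\]
\item A class $y\in\widetilde K_\Gamma(S^6\wedge X_+)$ is represented by an automorphism of a $\Gamma$-bundle over $S^5\times X$ which is the identity over $*\times X$. Its fiberwise compactification is a unit $1+J(y)$ with $J(y)\in\omega_\Gamma^{-5}(X)$. The map $J$ is additive, and $J(y)$ depends only on the real class underlying $y$.
\item If $\Gamma$ acts trivially on $X$, then geometric fixed points give a multiplicative map $\Phi\colon\omega^E_\Gamma(X)\to\omega^{E^\Gamma}(X)$. It satisfies $\Phi a(E)=a(E^\Gamma)$ and $\Phi J(y)=J(y^\Gamma)$. In particular, $\Phi a(E)=1$ if $E^\Gamma=0$.
\end{enumerate}

In the next two lemmas, $P$ is a connected finite complex with trivial $\Gamma$-action.

\begin{lemma}\label{period}
Let $E,E'$ be complex $\Gamma$-bundles of the same rank over $P$ such that $\Gamma$ acts freely on $S(E)$ and $S(E')$. Then $\omega_\Gamma^{s_0(E-E')}(P)$ contains an invertible element for some $s_0>0$.
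\end{lemma}

\begin{proof}
The fibers of $S(E)$ and $S(E')$ are free $\Gamma$-spheres of the same dimension. By obstruction theory there is a $\Gamma$-map between them. Its degree is prime to $|\Gamma|$ and can be changed by any multiple of $|\Gamma|$. So for some $s>0$ their $s$-fold joins admit a $\Gamma$-map of degree one, which is a $\Gamma$-homotopy equivalence.

The stable spherical fibration of $s(E-E')$ is therefore classified by an element of $[P,B\mathrm{Aut}_\Gamma(S^0)]$, where $\mathrm{Aut}_\Gamma(S^0)$ is the space of stable self-equivalences. This space has finite homotopy groups by the tom Dieck splitting. So $[P,B\mathrm{Aut}_\Gamma(S^0)]$ is a finite group under fiberwise smash product, and some multiple of the fibration is trivial. A trivialization is the required element.
\end{proof}

We use the Segal conjecture, proved by Carlsson \cite{Ca}, in the following form: there is no nonzero stable $\Gamma$-map from a nonequivariantly contractible $\Gamma$-spectrum to the $2$-completed sphere spectrum. The next lemma is a qualitative analogue of the divisibility theorem of Landweber \cite{Ld} for involutions.

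\begin{lemma}\label{segal}
Let $D\ne0$ be a $\Gamma$-bundle over $P$ with $D^\Gamma=0$. Let $E$ be a virtual $\Gamma$-bundle such that $\omega^{E^\Gamma}(P)$ is finite. Then for all sufficiently large $t$, the image of $\Phi\colon\omega_\Gamma^{E-tD}(P)\to\omega^{E^\Gamma}(P)$ has odd order.
\end{lemma}

\begin{proof}
The groups $M_t=\omega_\Gamma^{E-tD}(P)\otimes\Z_2$ are finitely generated over the $2$-adic integers $\Z_2$, and form an inverse system under multiplication by $a(D)$. The telescope of the spectra $P^{tD-E}$ is nonequivariantly contractible, as their connectivity tends to infinity. So $\varprojlim M_t=0$ by the Segal conjecture and the Milnor sequence.

Since $\Phi a(D)=1$, the groups $\Phi(M_t)$ form a decreasing sequence in the finite group $\omega^{E^\Gamma}(P)\otimes\Z_2$. The $M_t$ are compact, so the intersection of this sequence is the image of $\varprojlim M_t$. Hence $\Phi(M_t)=0$ for large $t$.
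\end{proof}

The last lemma is nonequivariant. Note that $\omega^{L^2-5}(\C P^M)$ is finite, because the cells of $\Sigma^5(\C P^M)^{-L^2}$ have positive odd dimensions.

\begin{lemma}\label{einv}
For every $r$ there is an $M$ with the following property. Let $y=\beta^3\sum_qb_qL^q\in\widetilde K(S^6\wedge\C P^M_+)$, where the sum is finite and runs over odd integers $q$. If $J(y)a(L^2)\in\omega^{L^2-5}(\C P^M)$ has odd order, then $\sum_qb_qq^{-3}\in2^r\Z_{(2)}$.
\end{lemma}

\begin{proof}
For a finite spectrum $Z$ with cells in positive odd dimensions, the complex $e$-invariant is a natural homomorphism $\{Z,S^0\}\to\widetilde K(\Sigma Z)\otimes\Q/\Z$. Put $\varphi(x)=\log((e^x-1)/x)$. The cofiber of $J(y)$ is the Thom spectrum of $y$, so the $e$-invariant of $J(y)$ has Chern character $\pm\sum_j\varphi^{(j)}(0)\ch_j(y)$; see \cite[Section 10]{A}. With $L=e^x$, this equals $\pm\sum_qb_q\varphi'''(qx)$.

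Write $K(\C P^M)=\Z[T]/(T^{M+1})$ with $L=1+T$. Under the Thom isomorphism, multiplying by $a(L^2)$ multiplies the $e$-invariant by $L^2-1=T(2+T)$, up to a unit. The hypothesis therefore implies that
\[
T(2+T)\sum_qb_q\varphi'''(qx),\qquad x=\log(1+T),
\]
has coefficients in $\Z_{(2)}$ up to degree $M$. Now
\[
\varphi'''(qx)=\frac{e^{qx}(e^{qx}+1)}{(e^{qx}-1)^3}-\frac{2}{q^3x^3},
\]
and for odd $q$ the first term lies in $T^{-3}\Z_{(2)}[[T]]$. Put $\mu=\sum_qb_qq^{-3}$ and
\[
\Theta(T)=\frac{T^3(2+T)}{\log^3(1+T)}\in\Q[[T]].
\]
It follows that $2\mu\Theta$ has coefficients in $\Z_{(2)}$ up to degree $M+2$.

The coefficients of $\Theta$ are $2$-adically unbounded. For otherwise $\Theta$ would converge $2$-adically at $T=\sqrt{-1}-1$, where $\log(1+T)=0$ but $T^3(2+T)\ne0$. So we can choose $M$ such that some coefficient of $\Theta$ of degree at most $M+2$ has denominator divisible by $2^{r+1}$. Then $\mu\in2^r\Z_{(2)}$.
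\end{proof}

\section{Proofs of the main theorems}

Theorem \ref{main1} was proved in Section 2. The other two theorems rest on the following divisibility result.

\begin{proposition}\label{key}
For every $r\ge2$ and all sufficiently large $m$, every map $z\colon\Sigma^4\Sp(m)\to\Sp(m+2)$ satisfies
\[
D_j(z)\equiv0\bmod2^r\qquad\text{whenever }2j-1\ge r.
\]
\end{proposition}

\begin{proof}
Let $c_q$ be the integers of Lemma \ref{coeff}. For odd $b$, put
\[
\mu_b=\sum_{q\equiv\pm b\bmod2^r}c_qq^{-3}.
\]
The terms of $D_j(z)$ with $q$ even are divisible by $2^r$. Hence $D_j(z)\equiv\sum_bb^{2j+2}\mu_b$ in $\Z_{(2)}/2^r$, where $b$ runs over the odd classes modulo $2^r$ up to sign. So it suffices to fix $b$ and prove $\mu_b\in2^r\Z_{(2)}$ for all large $m$, uniformly in $z$.

\emph{Step 1: representations.}
Let $\Gamma\subset\Sp(1)$ be the generalized quaternion group of order $2^{r+1}$, generated by $\zeta=\exp(2\pi i/2^r)$ and the quaternion $j$. For odd $q$, let $\rho_q$ be the representation on $\HH$ given by $\zeta\mapsto\zeta^q$, $j\mapsto j$, and put $\rho=\rho_1$. Each $\rho_q$ is irreducible over $\C$, has trivial determinant, and is free away from $0$. Comparing characters shows that $\psi^q(\rho)=\rho_q$ for odd $q$, and that $\rho_q\cong\rho_b$ if and only if $q\equiv\pm b\bmod2^r$. For even $q$, the element $-1$ acts trivially on $\psi^q(\rho)$, so $\rho_b$ does not occur in it.

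Let $P=\C P^M$ with trivial action, where $M$ is given by Lemma \ref{einv}. Define $\Gamma$-bundles over $P$ by
\begin{gather*}
W=\rho\otimes_\C L,\qquad D=\Hom_\C(W,\HH),\qquad F=\Hom_\HH(\rho_b,\HH),\\
V=\mathrm{Herm}_0(W)\oplus\Lambda^2_\C W^*,
\end{gather*}
where $\mathrm{Herm}_0$ denotes the traceless Hermitian endomorphisms. The bundles $D$ and $F$ have real ranks $8$ and $4$, and $\Gamma$ acts freely on their sphere bundles. By Schur's lemma $\mathrm{Herm}_0(W)^\Gamma=0$, so $V^\Gamma\cong L^2$ as a real bundle. None of these bundles depends on $m$ or $z$. Put
\[
y=\beta^3\sum_qc_q\,\rho_b^*\otimes\psi^q(W)\in\widetilde K_\Gamma(S^6\wedge P_+).
\]
Then $y^\Gamma=\beta^3\sum_{q\equiv\pm b}c_qL^q$.

\emph{Step 2: a relation between Euler classes.}
Identify $mD$ with $\Hom_\C(W,\HH^m)$, and scale its norm so that isometric embeddings have length one. Let $\widetilde X\subset S(mD)$ be the submanifold of isometric embeddings with isotropic image. It is the zero set of an equivariant section of $V$. Indeed, send $\phi$ to the pair consisting of the traceless part of $\phi^*\phi$ and the pullback by $\phi$ of the complex symplectic form of $\HH^m$.

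The group $\Gamma$ acts freely on $\widetilde X$. Over $X=\widetilde X/\Gamma$, the images of the embeddings form an isotropic subbundle of $X\times\HH^m$, whose pullback to $\widetilde X$ is $W$. We denote it by $W$ as well. The map
\[
z\circ\Sigma^4g_W\colon S^5\wedge X_+\to\Sp(m+2)
\]
gives an equivariant automorphism $A$ of $(m+2)F=\Hom_\HH(\rho_b,\HH^{m+2})$ over $S^5\times\widetilde X$. The complexification of this bundle is $\rho_b^*\otimes_\C\HH^{m+2}$. So by Lemma \ref{coeff}, the complexification of $A$ represents the pullback of $y$. The real class underlying that pullback is therefore represented by $A^2$. A linear automorphism fixes the zero section, so
\[
J(y)\,a(F)^{m+2}=0\quad\text{over }\widetilde X.
\]

This class then vanishes on an invariant tubular neighborhood of $\widetilde X$ in $S(mD)$, while $a(V)$ vanishes on the complement of $\widetilde X$. Their product thus vanishes on $S(mD)$. By the exact sequence of the sphere bundle, there is a class $\xi\in\omega_\Gamma^{V-5+(m+2)F-mD}(P)$ with
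\[
J(y)\,a(F)^{m+2}a(V)=\xi\,a(D)^m.
\]
Applying $\Phi$, we obtain
\begin{equation}\label{fixed}
\Phi\xi=J(y^\Gamma)\,a(L^2)\in\omega^{L^2-5}(P).
\end{equation}

\emph{Step 3: fixed points.}
Take $s_0$ from Lemma \ref{period} for the bundles $D$ and $2F$. Let $s$ be the least multiple of $s_0$ with $2s\ge m+2$, and let $\theta\in\omega_\Gamma^{s(D-2F)}(P)$ be invertible. Then
\[
\xi'=\theta\,a(F)^{2s-m-2}\xi\in\omega_\Gamma^{V-5-(m-s)D}(P),
\]
and $\Phi\xi'$ is the product of $\Phi\xi$ with the unit $\Phi\theta$ of $\omega^0(P)$. We have $m-s\ge m/2-1-s_0$. So by Lemma \ref{segal}, $\Phi\xi$ has odd order once $m$ exceeds a bound independent of $z$. Now \eqref{fixed} and Lemma \ref{einv} give $\mu_b\in2^r\Z_{(2)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By \eqref{lower} and Proposition \ref{oddorder}, $d_n=2^{e_n}\cdot4n(2n+1)$ with $e_n\ge0$. For $n\ge2$, Lemma \ref{bott} gives a map $z\colon\Sigma^4\Sp(n)\to\Sp(n+1)$ with $\pi\circ z\simeq d_n\Sigma^4\pi$. Compose both sides with $\Sigma^4g_L$, where $L$ is the tautological bundle over $\C P^{2n-1}$, and compare degrees using \eqref{degree} and \eqref{ch}. This gives
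\[
2n(2n+1)D_n(z)=\pm2d_n,
\]
that is, $D_n(z)=\pm2^{e_n+2}$. Regard $z$ as a map into $\Sp(n+2)$. Proposition \ref{key} shows that, for any $r$, we have $e_n+2\ge r$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Theorem \ref{main2} we have $(k,d_n)=(l,d_n)$, so the local equivalences follow from Theorem \ref{main1}. Put
\[
\kappa=2^su,\qquad\lambda=2^sv,\qquad r=2s+2,\qquad j=n-2^r.
\]
Take $n$ so large that $2j-1\ge r$ and Proposition \ref{key} applies with $m=n-1$.

By Lemma \ref{bott}, $\G_{k,n}$ is the homotopy pullback of
\[
\Sp(n)\longrightarrow\Omega^4S^{4n+3}\xleftarrow{\ \Omega^4\pi\ }\Omega^4\Sp(n+1),
\]
where the left map is adjoint to $\pm k\Sigma^4\pi$. Either sign may be used, since $\G_{k,n}\simeq\G_{-k,n}$. A map $f\colon Y\to\G_{k,n}$ thus has components $f'\colon Y\to\Sp(n)$ and $f''\colon\Sigma^4Y\to\Sp(n+1)$. Suppose that $\dim Y\le4n-1$ and that $H^{4n-1}(Y)$ is torsion free. By \eqref{degree} and the Hopf theorem, with the appropriate sign, a pair $(f',f'')$ arises in this way if and only if
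\begin{equation}\label{pair}
\ch_{2n+2}[f'']=2\kappa\,\ch_{2n+2}(\beta^2[f']).
\end{equation}

We use $([f'],[f''])\in\Z^2$ as coordinates on $\pi_{4i-1}(\G_{k,n})$ modulo torsion. For $i<n$ this group is $\Z\oplus2\Z$ or $2\Z\oplus\Z$, according as $i$ is odd or even. For $i=n$ it consists of the vectors $(t,2\kappa t)$, with $t\in\Z$ for $n$ odd and $t\in2\Z$ for $n$ even. The same holds for $\G_{l,n}$, with $\lambda$ in place of $\kappa$.

Let $h\colon\G_{k,n}\to\G_{l,n}$ be a homotopy equivalence, which we may assume based. On $\pi_{4n-1}$ it sends $(t,2\kappa t)$ to $\sigma(t,2\lambda t)$ with $\sigma=\pm1$. On $\pi_{4j-1}$ it is given by a matrix $(\alpha_{ab})$ of determinant $\pm1$, with $\alpha_{11},\alpha_{22},2\alpha_{12},2\alpha_{21}\in\Z$.

The inclusion $\Sp(n-1)\to\Sp(n)$ and the constant map are the components of a map $\Sp(n-1)\to\G_{k,n}$. Composing with $h$ and taking the second component gives a map $z\colon\Sigma^4\Sp(n-1)\to\Sp(n+1)$. Since $\Sigma\C P^{2n-3}_+$ is rationally a wedge of spheres, \eqref{ch} shows that $D_j(z)=2\alpha_{21}$. So Proposition \ref{key} gives
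\begin{equation}\label{triangular}
\alpha_{21}\in2^{r-1}\Z.
\end{equation}

Next let $Y=\Sigma\C P^{2n-1}_+$ and $f'=g_L$. The class $2\kappa\beta^2[g_L]$ is the complexification of the quaternionization of $\kappa\beta^2[g_L]$. As $\dim\Sigma^4Y=4n+3$, it equals $[f'']$ for some map $f''\colon\Sigma^4Y\to\Sp(n+1)$. By \eqref{pair}, $f'$ and $f''$ are the components of a map $f\colon Y\to\G_{k,n}$.

The group $K(\C P^{2n-1})$ is spanned by powers of $L$. So for either component of $h\circ f$, the coefficient of $x^{2i-1}/(2i-1)!$ in the Chern character has the form $\sum_qu_qq^{2i-1}$, with integers $u_q$ independent of $i$. Its values at $i=j$ and $i=n$ are congruent modulo $2^r$. Since $Y$ is rationally a wedge of spheres, these values can be read off from \eqref{ch} and the action of $h$ on homotopy groups. We obtain
\[
2(\alpha_{11}+2\kappa\alpha_{12})\equiv2\sigma,\qquad
2(\alpha_{21}+2\kappa\alpha_{22})\equiv4\sigma\lambda\pmod{2^r}.
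\]
The first congruence gives $\alpha_{11}\equiv\sigma\bmod2^s$. By \eqref{triangular} and the determinant condition, it follows that $\alpha_{22}\equiv\pm1\bmod2^s$. The second congruence and \eqref{triangular} give $u\alpha_{22}\equiv\sigma v\bmod2^s$. Therefore $u\equiv\pm v\bmod2^s$.
\end{proof}

\end{document}
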